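# A counting proof of the classification of integrable representations over the Podleś spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmüdgen and Wagner showed that $\mathcal O(S^2_{qc})\rtimes U_q(\mathrm{su}_2)$ has exactly two $*$-representations with spins $l_0,l_0+1,\dots$, each occurring once, if $l_0>0$, and exactly one if $l_0=0$. We prove this by counting multiplicities. Existence, uniqueness and irreducibility follow together, for all $c\in[0,\infty]$, from the fact that $1^2+1^2$ is the only way to write $2$ as a sum of positive squares. We then derive the explicit formulas for the generators, with no need to check any relation on them.

## 1. The theorem

Fix $0<q<1$ and put $[n]=(q^n-q^{-n})/(q-q^{-1})$. The Hopf $*$-algebra $U=U_q(\mathrm{su}_2)$ is generated by $E$, $F=E^*$ and an invertible $K=K^*$, with
$$KE=qEK,\qquad EF-FE=\frac{K^2-K^{-2}}{q-q^{-1}},\qquad \Delta K=K\otimes K,\qquad \Delta E=E\otimes K+K^{-1}\otimes E .$$
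For $l\in\frac12\mathbb N_0$, the spin $l$ $*$-representation $V_l$ has an orthonormal basis $v^l_j$ indexed by the weights $j\in W_l=\{-l,-l+1,\dots,l\}$, with
$$Kv^l_j=q^jv^l_j,\qquad Ev^l_j=\sqrt{[l-j][l+j+1]}\;v^l_{j+1}.\tag{1}$$
The $V_l$ are simple and pairwise non-isomorphic, and they obey the Clebsch–Gordan rule
$$V_n\otimes V_l\cong V_{|n-l|}\oplus V_{|n-l|+1}\oplus\dots\oplus V_{n+l}.$$
This is all we quote about representations of $U$; see [KS, Ch. 3]. A module is *integrable* if, over $U$, it is a direct sum of copies of the $V_l$. Submodules, quotients and tensor products of integrable $U$-modules are integrable.

Put $(\tau,r)=(1,\sqrt{c+1/4})$ if $0\le c<\infty$, and $(\tau,r)=(0,1)$ if $c=\infty$. Let
$$\lambda_\pm=\tau/2\pm r,\qquad p(t)=(\lambda_+-t)(t-\lambda_-),$$
so that $\lambda_-\le0<\lambda_+$. The Podleś sphere $X=\mathcal O(S^2_{qc})$ [P] is the unital $*$-algebra generated by $A=A^*$ and $B$, with
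$$AB^*=q^2B^*A,\qquad B^*B=p(A),\qquad BB^*=p(q^2A).\tag{2}$$
It is a $U$-module $*$-algebra in which
$$x_{-1}=q^{-1}\sqrt{1+q^2}\,B,\qquad x_0=\tau-(1+q^2)A,\qquad x_1=-\sqrt{1+q^2}\,B^*$$
transform like $v^1_{-1},v^1_0,v^1_1$. The cross product $C=X\rtimes U$ is the $*$-algebra generated by $X$ and $U$ subject to $fx=(f_{(1)}\triangleright x)f_{(2)}$. In particular $KA=AK$, $KB^*=qB^*K$, and
$$EB^*=q^{-1}B^*E,\qquad EA=AE+q^{-1/2}B^*K,\qquad B^*F=qFB^*+q^{1/2}x_0K.\tag{3}$$

A *$*$-representation* of $C$ is a module with an inner product, linear in the second variable, that is *invariant*: $\langle\xi,z\eta\rangle=\langle z^*\xi,\eta\rangle$ for $z\in C$. We say that a module has *type $l_0$* if its restriction to $U$ is $\bigoplus_{n\ge0}V_{l_0+n}$. Direct sums are algebraic; see Remark 2 for larger domains.

The main theorem of [SW1], stated at the end of its Section 5, consists of Theorem 1(a) and Theorem 2 below. Theorem 1(b) comes out of the same proof.

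**Theorem 1.** Let $c\in[0,\infty]$ and $l_0\in\frac12\mathbb N_0$.

(a) Up to unitary equivalence, $C$ has exactly two $*$-representations of type $l_0$ if $l_0>0$. It has exactly one if $l_0=0$, namely the Heisenberg representation on $X$. All of them are irreducible, both algebraically and in the sense that their bounded commutant is $\mathbb C$.

(b) Every integrable $C$-module is a direct sum of these modules.

**Theorem 2.** The representations of type $l_0$ can be labelled $M_m$, $m=\pm l_0$, so that the following holds. For $l\in l_0+\mathbb N_0$ put
$$s_l=\frac{\tau q^{2l+2}-q^{2m}\lambda_+-q^{-2m}\lambda_-}{q^{2l+2}-q^{-2l-2}},\qquad \beta_l=\tau-(1+q^{-2})s_l,\qquad \alpha_l=\sqrt{\frac{[2][2l+2]}{[2l+3]}\,p(s_l)}.\tag{4}$$
Let $a_l=\alpha_l/\sqrt{[2l+1][2l+2]}$ and $b_l=\beta_l/[2l]$, with $a_{l_0-1}=0$ and $b_0=0$. Then $M_m$ has an orthonormal basis $v^l_j$ on which $U$ acts by (1), and
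$$\begin{aligned}
x_0v^l_j={}&q^j\sqrt{[2][l-j+1][l+j+1]}\,a_l\,v^{l+1}_j+\big(\beta_l-q^{l+j+1}[2][l-j]\,b_l\big)v^l_j\\
&+q^j\sqrt{[2][l-j][l+j]}\,a_{l-1}v^{l-1}_j,\\[4pt]
x_1v^l_j={}&q^{j-l}\sqrt{[l+j+1][l+j+2]}\,a_l\,v^{l+1}_{j+1}-q^{j+2}\sqrt{[2][l-j][l+j+1]}\,b_l\,v^l_{j+1}\\
&-q^{l+j+1}\sqrt{[l-j-1][l-j]}\,a_{l-1}v^{l-1}_{j+1},\\[4pt]
x_{-1}v^l_j={}&q^{l+j}\sqrt{[l-j+1][l-j+2]}\,a_l\,v^{l+1}_{j-1}+q^{j}\sqrt{[2][l-j+1][l+j]}\,b_l\,v^l_{j-1}\\
&-q^{j-l-1}\sqrt{[l+j-1][l+j]}\,a_{l-1}v^{l-1}_{j-1}.
\end{aligned}$$
Vectors with indices out of range are zero.

## 2. Earlier proofs and what is new

The case $l_0=\frac12$ appeared in [DS] for $c=0$ and in [SW0] for $c=\infty$. I know of three routes to the general result.

1. **Matrix coefficients.** In [SW1], uniqueness is proved by solving recurrences for all coefficients. Existence requires checking the defining relations on the solution. That check is omitted there as "lengthy and tedious".

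2. **Line bundles in $\mathcal O(SU_q(2))$.** The sequel [SW2] gives a complete proof and classifies all integrable $*$-representations. It constructs the modules as eigenspaces of the twisted primitive element of [DK]. The construction uses the Haar state, the Peter–Weyl decomposition, the faithful flatness and coalgebra results of Müller and Schneider [MS], and the group-like elements of [BM]. The algebraic classification also follows from [MS] and Takeuchi's equivalence for relative Hopf modules [Ta].

3. **Ergodic actions.** Tomatsu [To] extends Wassermann's multiplicity maps [Wa] to quantum groups. He obtains the multiplicity diagram of a Podleś sphere from its spin content [To, Example 4.13], using equivariant $K$-theory and the classification of graphs of norm $2$. De Commer [DC] decomposes the relevant tensor products with a generalized Casimir element. De Commer and Yamashita [DY] give a general classification by Tannaka–Kreĭn duality.

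What is new here is the proof. Theorem 1 follows by taking differences in one multiplicity identity, (7) below. The argument uses no matrix coefficients and diagonalizes no Casimir or twisted primitive element. It needs no embedding in $\mathcal O(SU_q(2))$, no flatness theorem, no $K$-theory and no classification of graphs. It uses only three elementary facts about $X$, which we prove in Section 3. The constants in Theorem 2 then come from a single identity, (9), for highest weight vectors.

Several ingredients are borrowed. The modules $X\otimes V_l$ occur in [SW2] and [DC]. The principle that spin content constrains equivariant modules is that of [Wa] and [To]. Reading off irreducibles from a difference of squared norm $2$ is a familiar device from the theory of exceptional characters of finite groups. The facts in Section 3 go back to [P] and [NM], and Step 4 of Section 5 is the usual Wigner–Eckart computation.

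## 3. Three facts about the sphere

The algebra $X$ is a $C$-module, with $X$ acting by left multiplication and $U$ by $\triangleright$.

**Lemma.**

(i) Left multiplication by $B^*$ is injective on $X$.

(ii) As a $U$-module, $X\cong V_0\oplus V_1\oplus V_2\oplus\cdots$.

(iii) $X$ has an invariant inner product. The resulting $*$-representation is the Heisenberg representation.

*Proof.* (i) By (2), $X$ is spanned by the elements $B^{*n}g(A)$, of weight $n\ge0$, and $B^ng(A)$, of weight $-n<0$, where $g$ is a polynomial. For either sign put $t_k=\lambda_\pm q^{2k}$. Since $p(t_0)=0$ and $p(t_k)\ge0$, the formulas
$$Ae_k=t_ke_k,\qquad B^*e_k=\sqrt{p(t_{k+1})}\;e_{k+1}$$
define a bounded $*$-representation $\pi_\pm$ of $X$ on $\ell^2(\mathbb N_0)$.

For $\pi_+$, the $t_k$ are distinct and $p(t_{k+1})>0$. So an element $B^{*n}g(A)$ or $B^ng(A)$ acts as zero only if $g=0$. Elements of different weights shift $k$ by different amounts, so $\pi_+$ is faithful. As $\pi_+(B^*)$ is injective, (i) follows.

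(ii) $X$ is integrable, being a quotient of the tensor algebra of $V_1$. By (2) and (3),
$$E\triangleright(B^*x)=q^{-1}B^*(E\triangleright x),\qquad E\triangleright g(A)=q^{-1/2}B^*\,(Dg)(A),\tag{5}$$
where $(Dg)(t)=\dfrac{g(t)-g(q^2t)}{(1-q^2)t}$. Only constants satisfy $Dg=0$. So the highest weight vectors of $X$ are the nonzero multiples of $B^{*n}$, $n\in\mathbb N_0$.

(iii) Put
$$h(x)=\sum_\pm\sum_{k\ge0}|\lambda_\pm|\,q^{2k}\langle e_k,\pi_\pm(x)e_k\rangle .$$
Since $\pi_+$ is faithful, $\langle x,y\rangle=h(x^*y)$ is an inner product. It is clearly invariant under $X$.

The functional $h$ vanishes on elements of nonzero weight, and telescoping gives
$$(1-q^2)\,h\big((Dg)(A)\big)=g(\lambda_+)-g(\lambda_-).$$
An element $x=Bg(A)$ of weight $-1$ satisfies $B^*x=(pg)(A)$. By (5) and (i), $E\triangleright x=q^{1/2}(D(pg))(A)$. As $p(\lambda_\pm)=0$, we get $h(E\triangleright x)=0$.

Thus $h$ vanishes on every $V_n$ with $n\ge1$, which means that $h(f\triangleright x)=\varepsilon(f)h(x)$ for all $f\in U$. Apply $h$ to the identity $x^*(f\triangleright y)=f_{(2)}\triangleright\big((S^{-1}(f_{(1)})\triangleright x^*)\,y\big)$, and use the module $*$-algebra axiom $S^{-1}(f)\triangleright x^*=(f^*\triangleright x)^*$. The result is $\langle x,f\triangleright y\rangle=\langle f^*\triangleright x,y\rangle$. ∎

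## 4. Proof of Theorem 1

**Induced modules.** Let $N_l=X\otimes V_l$, where $X$ acts on the first factor and $U$ acts through $\Delta$. By the Lemma, $N_l$ is an integrable $*$-representation of $C$ on which $B^*$ is injective. For every $C$-module $M$,
$$\operatorname{Hom}_U(V_l,M)\cong\operatorname{Hom}_C(N_l,M),\qquad \varphi\mapsto\big(x\otimes v\mapsto x\varphi(v)\big).\tag{6}$$
The inverse is restriction to $1\otimes V_l$.

By (ii) and the Clebsch–Gordan rule, the multiplicity of $V_k$ in $N_l$ is $2\min(k,l)+1$ if $k-l\in\mathbb Z$, and $0$ otherwise. In both cases it equals $|W_k\cap W_l|$.

In particular, the isotypic components of $N_l$ are finite-dimensional. They are mutually orthogonal, and any submodule $P$ is the sum of its intersections with them. Hence $N_l=P\oplus P^\perp$, where $P^\perp$ is again a submodule. So $N_l$ is a direct sum of simple modules.

Let $M$ be any simple integrable $C$-module. By (6) it is a quotient of some $N_l$, and hence a summand. So $M$ has an invariant inner product, $B^*$ is injective on $M$, and the multiplicities
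$$n_M(l)=\dim\operatorname{Hom}_U(V_l,M)$$
are finite. An endomorphism of $M$ has an eigenvector in any nonzero isotypic component, so $\operatorname{End}_C(M)=\mathbb C$. By (6), $M$ therefore occurs exactly $n_M(l)$ times in $N_l$, for every $l$.

**The count.** Counting the copies of $V_k$ in $N_l$ gives
$$\sum_M n_M(k)\,n_M(l)=|W_k\cap W_l|,\tag{7}$$
where $M$ runs over the isomorphism classes of simple integrable modules. This remains true for negative indices if we set $n_M(l)=0$ and $W_l=\emptyset$ for $l<0$.

By (3), $B^*$ maps highest weight vectors of weight $l-1$ injectively to highest weight vectors of weight $l$. Hence
$$d_M(l):=n_M(l)-n_M(l-1)$$
is a *nonnegative* integer. For $l\ge0$, the set $W_l$ is the disjoint union of $W_{l-1}$ and $\{l,-l\}$. Taking differences in both variables of (7) therefore gives
$$\sum_M d_M(k)\,d_M(l)=|\{k,-k\}\cap\{l,-l\}|=\begin{cases}0,&k\ne l,\\ 1,&k=l=0,\\ 2,&k=l>0.\end{cases}\tag{8}$$

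By the first case, each $M$ has $d_M(l_0)\neq0$ for exactly one $l_0$. By the other two cases, $d_M(l_0)=1$, and the number of $M$ with a given $l_0$ is one for $l_0=0$ and two for $l_0>0$. Since $n_M(l)=d_M(l)+d_M(l-1)+\cdots$, such an $M$ has type $l_0$.

**Conclusion.** By (6), every integrable module is a sum of quotients of the $N_l$, and so it is a direct sum of simple modules. This proves (b). A module of type $l_0$ is simple, because two simple summands would both contain $V_{l_0+n}$ for large $n$. So there are exactly two modules of type $l_0>0$, and $X$ is the only one of type $0$.

Finally, let $\Phi$ be an invariant sesquilinear form on one of these modules $M$. By Schur's lemma the different $V_l$ are $\Phi$-orthogonal. Hence $\Phi=\langle\cdot,T\,\cdot\rangle$ for a linear map $T:M\to M$, and invariance gives $T\in\operatorname{End}_C(M)=\mathbb C$. So the invariant inner product is unique up to scale, and isomorphism is the same as unitary equivalence. The same argument, applied to the form of a bounded operator commuting with the representation, shows that this operator is scalar. ∎

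## 5. Proof of Theorem 2

Let $M$ be a $*$-representation of type $l_0$. Since $B^*$ is injective on $M$, we can choose the unit highest weight vectors $u_l=v^l_l$ so that $x_1u_l=\alpha_lu_{l+1}$ with $\alpha_l>0$. Together with (1), this fixes the basis. Put $\beta_l=\langle u_l,x_0u_l\rangle$. Steps 1–3 show that these numbers are given by (4).

**Step 1: the basic identity.** We have $EFu_l=[2l]u_l$. By (3), $E$ maps both $q^{l+1/2}B^*Fu_l$ and $[2l]Au_l$ to $q^{l-1/2}[2l]B^*u_l$. Both vectors have weight $l$, so they differ by a multiple of $u_l$:
$$q^{l+1/2}B^*Fu_l=([2l]A-\nu_l)\,u_l\qquad\text{for some }\nu_l\in\mathbb C.\tag{9}$$
Write (9) for $l+1$, replace $u_{l+1}$ by its multiple $B^*u_l$, and cancel $B^*$ on the left:
$$q^{l+3/2}FB^*u_l=(q^2[2l+2]A-\nu_{l+1})\,u_l.\tag{10}$$
Subtract (10) from (9). By (3), the left side becomes $q^{2l+1}x_0u_l$. The terms in $A$ cancel because $q^2[2l+2]-[2l]=q^{2l+1}(1+q^2)$. What remains is
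$$\nu_{l+1}-\nu_l=\tau q^{2l+1}.\tag{11}$$

**Step 2: the initial value.** If $l_0=0$, then $Fu_0=0$ and so $\nu_0=0$.

If $l_0>0$, put $u=u_{l_0}$ and $\mu=\nu_{l_0}/[2l_0]$. The subspace $B^*M$ is $A$-invariant. It contains $(A-\mu)u$ by (9), and it contains $p(A)u=B^*Bu$. Hence it contains $p(\mu)u$. But $u\notin B^*M$: if $u=B^*w$, then injectivity of $B^*$ would make $w$ a highest weight vector of weight $l_0-1$. So $p(\mu)=0$.

Put $m=l_0$ if $\mu=\lambda_-$, put $m=-l_0$ if $\mu=\lambda_+$, and put $m=0$ if $l_0=0$. In each case the solution of (11) with the given initial value is
$$\nu_l=\frac{\tau q^{2l}-q^{2m}\lambda_+-q^{-2m}\lambda_-}{q-q^{-1}},$$
since $\tau=\lambda_++\lambda_-$. Thus $\nu_{l+1}=[2l+2]s_l$, with $s_l$ as in (4).

**Step 3: $\beta_l$ and $\alpha_l$.** By (10),
$$w:=(q^2A-s_l)u_l=q^{l+3/2}[2l+2]^{-1}FB^*u_l\in V_{l+1}.$$
So $w\perp u_l$, which says that $\beta_l=\tau-(1+q^{-2})s_l$. Since $\|Fu_{l+1}\|^2=[2l+2]$, we also have $\|w\|^2=q^{2l+3}[2l+2]^{-1}\|B^*u_l\|^2$.

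Expanding the quadratic polynomial $p$ about $s_l$ gives
$$\|B^*u_l\|^2=\langle u_l,p(q^2A)u_l\rangle=p(s_l)-\|w\|^2 .$$
As $[2l+2]+q^{2l+3}=q[2l+3]$ and $\alpha_l^2=q[2]\,\|B^*u_l\|^2$, this is the formula for $\alpha_l$ in (4).

**Step 4: the other weights.** The space $\sum_ix_iV_l$ is a quotient of the $U$-module $V_1\otimes V_l$. So $x_0v^l_j$ is a combination of $v^{l+1}_j$, $v^l_j$ and $v^{l-1}_j$. By (3) and induction,
$$E^nx_0=x_0E^n+\sqrt{[2]}\,[n]\,x_1E^{n-1}K\qquad(n\ge1).\tag{12}$$
By (1), $E^{l-j}v^l_j=\kappa^l_ju_l$, where $\kappa^l_j=\sqrt{[l-j]!\,[2l]!/[l+j]!}$ and $[n]!=[1][2]\cdots[n]$.

Apply (12) with $n=l-j+1$ to $v^l_j$. This gives
$$\langle v^{l+1}_j,x_0v^l_j\rangle=\sqrt{[2]}\,[l-j+1]\,q^j\alpha_l\,\kappa^l_j/\kappa^{l+1}_j=q^j\sqrt{[2][l-j+1][l+j+1]}\;a_l .$$
The coefficient of $v^{l-1}_j$ follows from this because $x_0=x_0^*$.

The diagonal coefficient is $\beta_l$ if $j=l$. If $j<l$, apply (12) with $n=l-j$ to $v^l_j$ and pair with $u_l$. Here $E^{l-j-1}v^l_j=\kappa^l_jFu_l/[2l]$, and the last relation in (3) gives $\langle u_l,x_1Fu_l\rangle=-\sqrt{[2]}\,q^{l+1}\beta_l$. Hence
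$$\langle v^l_j,x_0v^l_j\rangle=\beta_l-q^{l+j+1}[2][l-j]\,b_l .$$
This proves the formula for $x_0$.

By (12) with $n=1$, we have $x_1v^l_j=[2]^{-1/2}q^{-j}(Ex_0-x_0E)v^l_j$. Its coefficients at $v^{l+1}_{j+1}$, $v^l_{j+1}$ and $v^{l-1}_{j+1}$ are therefore
$$\begin{gathered}
\sqrt{[l+j+1][l+j+2]}\;a_l\,\big([l-j+1]-q[l-j]\big),\\
-q^{l+1}\sqrt{[2][l-j][l+j+1]}\;b_l\,\big([l-j]-q[l-j-1]\big),\\
\sqrt{[l-j-1][l-j]}\;a_{l-1}\big([l+j]-q[l+j+1]\big).
\end{gathered}$$
The three final factors equal $q^{j-l}$, $q^{j-l+1}$ and $-q^{l+j+1}$. This proves the formula for $x_1$. The formula for $x_{-1}=-q^{-1}x_1^*$ follows by taking adjoints.

**Step 5: both signs occur.** The formulas determine $M$ from $m$. For $l_0>0$, Theorem 1 provides two inequivalent representations of type $l_0$. So one has $m=l_0$ and the other has $m=-l_0$. ∎

## 6. Remarks

**1. Comparison with the formulas of [SW1].** Our $\alpha_l$ and $\beta_l$ for $m=\pm l_0$ are called $\alpha^+(l,l)_\pm$ and $\beta^0(l,l)_\pm$ there. Expanding the $q$-numbers rewrites (4) as
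$$\begin{aligned}
[2l+2]\,\beta_l&=[2l_0](q^{-2}\lambda_\pm-\lambda_\mp)-\tau(1-q^{-2})[l-l_0][l+l_0+1],\\
\frac{[2l+2][2l+3]}{[2]}\,\alpha_l^2&=r^2[2l+2]^2-\Big(\pm r[2l_0]-\frac\tau2(q-q^{-1})[l-l_0+1][l+l_0+1]\Big)^2 .
\end{aligned}$$
For $c<\infty$ these are exactly the formulas of [SW1].

For $c=\infty$ the terms containing $\tau$ vanish. The two formulas printed in [SW1] for this case retain terms of that shape, and those terms should be deleted. For example, when $l_0=0$, uniqueness and the automorphism $x_i\mapsto-x_i$ force $\beta_l=0$. Our values agree with those of [SW2] as recalled in [W, §2.2.2].

**2. Larger domains.** Suppose a $*$-representation of $C$ is given on a domain lying between $M=\bigoplus_nV_{l_0+n}$ and its Hilbert space completion. The space $\sum_ix_iV_l$ is a quotient of $V_1\otimes V_l$, so it is orthogonal to $V_k$ for $k>l+1$. Thus $M$ is invariant. The action on $M$ determines the action on the whole domain through $\langle\xi,z\eta\rangle=\langle z^*\xi,\eta\rangle$, $\xi\in M$. So nothing is lost by working with algebraic direct sums.

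**3. Projectivity.** Section 4 also gives $X\otimes V_l\cong\bigoplus_{m\in W_l}M_m$. Hence each $M_m$ is a finitely generated projective $X$-module. This recovers two further results of [SW2].
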